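# A SHORT PROOF OF THE XU–CHENG THEOREM ON MINIMUM ABERRATION AND DOUBLING

Claude

*Autonomous unpublished manuscript*

Xu and Cheng [*Ann. Statist.* **36** (2008) 445–457] proved that a minimum aberration design with $N$ runs and $n$ factors, $17N/64\le n\le 5N/16$, is a projection of a repeated double of the $2^{5-1}$ design with $I=ABCDE$. This paper gives an elementary, self-contained proof. A count in the cosets of a 16-element subspace leaves three competing families of designs, and each is eliminated by a linear inequality. No classification theorem, computer search or power moment identity is used. The complementary design rule of Xu and Cheng is also recovered.

**1. Introduction.** Regular two-level designs are usually ranked by the *minimum aberration* criterion of Fries and Hunter [6]. A design of resolution at least IV is *maximal* if no factor can be added without lowering the resolution to III. Repeated doubling of the $2^{5-1}$ design with $I=ABCDE$ gives a maximal design $X$ with $N$ runs and $5N/16$ factors. Chen and Cheng [4] proved that minimum aberration designs are projections of $X$ when $9N/32\le n\le 5N/16$. Xu and Cheng [8, Theorem 3] lowered the left endpoint to $17N/64$, and gave a rule for deciding which factors to delete [8, Theorems 2 and 4].

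The proof in [8] rests on two outside results. One is the structure theorem for large maximal designs of Davydov and Tombak [5]; see also Bruen, Haddad and Wehlau [2]. The other is Block and Mee's [1] complete search for maximal designs with 64 runs and 17 factors. The proof then uses power moment identities, minimizes a cubic polynomial in nine frequencies, and examines four derivatives of a quartic. The proof below needs none of these steps.

Several ingredients have precedents. Counting points in the cosets of the span of a shortest odd word is the method of Geelen [7]. Campbell, Geelen and Nelson [3] studied the structure of designs with more than $33N/128$ factors in the language of matroids. Their Lemmas 3.7 and 3.8, which bound certain configurations in dimension seven by 33 points, are the closest precedent for our Lemma 2. We claim no novelty for that threshold or for the structural facts in Theorem 1. Our Lemma 4(a) is essentially in [4], and Lemma 3 is a variant of the averaging in [8, Lemma 5]. The contribution here is a short route through the whole argument.

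Section 2 fixes notation. Section 3 determines the large maximal designs in as much detail as we need, and Section 4 bounds their numbers of words of length four. The main theorem is proved in Section 5. Section 6, which is not needed for that theorem, derives the deletion rule.

**2. Basic concepts and notation.** Let $G=\mathbb F_2^k$ and $N=2^k$. A regular design with $N$ runs and $n$ factors is a list of $n$ vectors spanning $G$. Its defining words are the nonempty sublists with sum zero, and $A_j$ is the number of words of length $j$. A minimum aberration design minimizes $A_1,A_2,\ldots$ in turn.

Write $jS$ for the set of sums of $j$ points of $S$, with repetition allowed. A design has resolution at least IV exactly when it is a *cap*, that is, a set $S$ with $0\notin 3S$. Projections are subsets. A cap is disjoint from its translate by any of its points, so it fills at most half of any subspace containing it. In particular, a cap with more than $N/4$ points spans $G$.

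If $\pi:G\to G_0$ is a linear surjection whose kernel has $g$ elements, we call $\pi^{-1}(S)$ the *$g$-fold lift* of $S\subseteq G_0$. It is isomorphic to $S\times\ker\pi$, the design obtained by doubling $S$ a total of $\log_2 g$ times.

A cap $C$ is maximal exactly when $G=C\cup 2C$. Its *periods*, the vectors $w$ with $C+w=C$, form a subspace. Passing to the quotient by this subspace shows that every maximal cap is a lift of a *reduced* one, meaning a maximal cap with no nonzero period. The ratio $|C|/N$ is unchanged in the quotient. A reduced cap satisfies

$$3C=G\setminus\{0\}.\tag{1}$$

Indeed, if $w\notin 3C$, then $w+C$ misses $2C$. Hence $w+C\subseteq C$, and $w$ is a period.

For a cap $S$ with $n$ points, let $E(S)$ be the number of ordered quadruples from $S$ with sum zero. Let $r(x)$ be the number of ordered pairs from $S$ with sum $x$. Then

$$E(S)=\sum_{x\in G} r(x)^2=3n^2-2n+24A_4(S).\tag{2}$$

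For fixed $n$, minimizing $A_4$ is therefore the same as minimizing $E$. A $g$-fold lift multiplies $E$ by $g^3$.

**3. Maximal designs with more than $33N/128$ factors.** Throughout this section, $C$ is a reduced cap with $|C|>33N/128$. If $|C|=1$, then $N=2$. Suppose that $|C|\ge2$. Applying (1) to the sum of two distinct points of $C$ gives $a_1,\ldots,a_5\in C$ with

$$a_1+a_2+a_3+a_4+a_5=0.$$

No one or three of these sum to zero, and hence no four or two do. Thus $P=\{a_1,\ldots,a_5\}$ is the $2^{5-1}$ design with $I=ABCDE$. Its span $V$ consists of $0$, the five points $a_i$ and the ten sums $a_i+a_j$. Clearly $C\cap V=P$.

Call a set *$P$-free* if no two of its points differ by an element of $P$. The cap $C$ is $P$-free. A *star* is a translate of $P$. A *square* with index set $\{i,j,l\}$ is a translate of the four-element subspace $\{0,\,a_i+a_j,\,a_i+a_l,\,a_j+a_l\}$.

LEMMA 1. *Within one coset of $V$, the following hold.*

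(a) *A $P$-free set is a square or a subset of a star.*

(b) *Any three stars cover at least two points more than once. Any four stars cover at least three points more than once. The stars need not be distinct.*

PROOF. (a) Translate the set so that it contains $0$. Its other points have the form $a_i+a_j$. Any two of the pairs $\{i,j\}$ intersect, since otherwise the two points differ by an element of $P$. Pairwise intersecting pairs either have a common index $i$ or form a triangle. In the first case the set lies in $a_i+P$, and in the second it is a square.

(b) The stars $x+P$ and $x'+P$ coincide if $x=x'$, are disjoint if $x+x'\in P$, and otherwise share exactly two points. Since $P$ is a cap, three stars cannot be pairwise disjoint. This proves the first claim.

Suppose that four stars cover only two points $p,p'$ more than once. Then the stars are distinct, and any two that meet both contain $p$ and $p'$. But $p,p'\in x+P$ means that $x\in(p+P)\cap(p'+P)$, so at most two stars contain both points. Discarding one of these leaves three pairwise disjoint stars, which is impossible. □

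LEMMA 2. *The only star contained in $C$ is $P$.*

PROOF. Suppose that $w+P\subseteq C$ with $w\ne0$. By (1), $w=c_1+c_2+c_3$ for some $c_1,c_2,c_3\in C$. Put $c_0=0$ and

$$C^+=C\cup(C+w),\qquad C^-=C\cap(C+w).$$

Both $C^-$ and $C^-+w$ lie in $C$, so $C^-$ is disjoint from $2C+\{0,w\}=2C^+$. This has two consequences. First, $C^+$ is $P$-free, because $P\subseteq C^-$. Second, $C^-+c_i$ is disjoint from $C^++c_j$ whenever $i\ne j$, because $c_i+c_j\in C^+$.

For a coset $Y$ of $V$, let $J_i=(C^++c_i)\cap Y$ and $I_i=(C^-+c_i)\cap Y$, and put

$$\sigma(Y)=\sum_{i=0}^3\bigl(|J_i|+|I_i|\bigr).$$

Since $|C^+|+|C^-|=2|C|$, the average of $\sigma$ over the $N/16$ cosets is $128|C|/N>33$.

Now fix $Y$. Let $s=\sum_i|J_i|$, and let $d$ be the number of points lying in more than one $J_i$. A point of $I_i$ lies in $J_i$ and in no other $J_j$. Hence $\sigma(Y)\le s+16-d$. By Lemma 1(a), each $J_i$ has at most five points, with equality only for a star, so $s\le20$. Moreover:

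- if $s=18$, then $d\ge1$, because $|Y|=16$;
- if $s=19$, then three of the $J_i$ are stars, and $d\ge2$ by Lemma 1(b);
- if $s=20$, then all four are stars, and $d\ge3$ by Lemma 1(b).

Thus $s-d\le17$ in every case. So $\sigma(Y)\le33$ for all $Y$, a contradiction. □

THEOREM 1. *A reduced cap $C$ with $|C|>33N/128$ is of one of the following types:*

(a) *$N=2$ and $|C|=1$;*

(b) *$N=16$ and $C=P$;*

(c) *$N=32$ and $C$ is the union of $P$ and a square outside $V$;*

(d) *$N=64$, $|C|=17$, and some hyperplane contains exactly one point of $C$.*

PROOF. Assume that $|C|\ge2$. By Lemmas 1(a) and 2, each coset other than $V$ contains at most four points of $C$. Hence

$$33N/128<|C|\le N/4+1.$$

It follows that $N\in\{16,32,64\}$ and that each such coset contains exactly four points of $C$. If $N=16$, we have (b).

Let $T$ be one of these four-point sets, and suppose that it is not a square. After renumbering, $T=x+\{a_1,a_2,a_3,a_4\}$. By maximality, the missing point $x+a_5$ lies in $2C$. It does not lie in $P+T$, because $x+P$ is $P$-free. So it is a sum of points of $C$ from two cosets other than $V$ and $x+V$. This is impossible when $N=32$, which gives (c).

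Let $N=64$, and let $T_1,T_2,T_3$ be the three four-point sets. Then

$$\Sigma=T_1+T_2+T_3\subseteq V\setminus\{0\}.$$

Define linear functionals $\lambda_1,\ldots,\lambda_5$ on $V$ by $\lambda_m(a_m)=0$ and $\lambda_m(a_i)=1$ for $i\ne m$. Used as coordinates, they identify $V$ with the even-weight vectors of length five, and $a_i+a_j$ with the vector supported on $\{i,j\}$. We claim that some $\lambda_m$ equals $1$ throughout $\Sigma$.

First suppose that all three sets are squares, and let $L$ be the union of their index sets. Any two 3-subsets of $\{1,\ldots,5\}$ intersect, so $\Sigma$ is a coset of the space of even-weight vectors supported in $L$. As $0\notin\Sigma$, some coordinate outside $L$ equals $1$ on $\Sigma$.

Otherwise we may take $T_1=x+\{a_1,\ldots,a_4\}$. As shown above, $x+a_5=t_2+t_3$ with $t_2\in T_2$ and $t_3\in T_3$. If $t\in T_2$ and $t\ne t_2$, then $t+t_2$ has the form $a_i+a_j$. It cannot be $a_j+a_5$, since that would give $t+t_3=x+a_j\in C$. Hence $\lambda_5$ vanishes on $T_2+t_2$, and likewise on $T_3+t_3$. It equals $1$ on $\{a_1,\ldots,a_4\}+a_5$. The sum of these three sets is $\Sigma$, so $\lambda_5=1$ on $\Sigma$. This proves the claim.

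Extend $\lambda_m$ linearly to $G$ so that it equals $1$ at one point of $T_1$ and at one point of $T_2$. Since it equals $1$ on $T_1+T_2+T_3$, it is constant on each $T_i$, and all three constants are $1$. Its kernel therefore meets $C$ only in $a_m$. □

**4. Bounds for projection designs.** The design $X$ with $5N/16$ factors is the lift of $P$. We call the preimages of $a_1,\ldots,a_5$ its five *classes*. We first exhibit good projections of $X$.

LEMMA 3. *Let $N=64q\ge64$ and $n=(17+y)q$, where $0\le y\le3$. Then $X$ has an $n$-factor projection $D$ with*

$$E(D)\le(2249+637y)q^3.$$

*For $N=32$, it has projections with $E=369$ when $n=9$ and with $E=520$ when $n=10$.*

PROOF. Take $N=64$ first, so that $X=P\times\mathbb F_2^2$. A word of length four is either a class or a union of two pairs with equal sums taken from two different classes. There are $5+10\cdot12=125$ such words. Each point lies in 25 of them, two points of different classes lie together in three, and no word meets three classes. Deleting one point from each of three classes leaves $125-75+9=59$ words. By (2), the 20-point design has $E=4160$ and the 17-point design has $E=2249$.

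For general $q$, let $Z\subset X$ be the $q$-fold lifts of these two designs. Add to $Z$ a uniformly random set of $yq$ of the $3q$ points of $X\setminus Z$. A quadruple with an entry in $X\setminus Z$ lies in the resulting set with probability at most $y/3$. The expected value of $E$ is therefore at most

$$\bigl[2249+(4160-2249)y/3\bigr]q^3=(2249+637y)q^3.$$

For $N=32$, the words of length four in $X$ are the ten unions of two classes. Deleting a point leaves six of them. Now apply (2). □

Next we bound the three competing families from below.

LEMMA 4. *Let $D$ be an $n$-factor projection of an $N$-run lift of a cap $C$ in Theorem 1.*

(a) *If $C$ has type* (a), *then $E(D)\ge2n^4/N$.*

(b) *If $C$ has type* (c) *and $g=N/32$, then $E(D)\ge393g^3-196g^2(9g-n)$.*

(c) *If $C$ has type* (d) *and $n=17N/64$, then $E(D)\ge2273(N/64)^3$.*

PROOF. (a) The sums of all $n^2$ ordered pairs lie in a hyperplane, which has $N/2$ points. Apply the Cauchy–Schwarz inequality to (2).

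(b) Write $C=P\cup T$, where the square $T$ has index set $\{1,2,3\}$. A word of length four contains an even number of points of $T$ and cannot lie in $P$. So it is either $T$ or one of the six sets $\{a_i,a_j,t,t'\}$ with $i<j\le3$, $t,t'\in T$ and $t+t'=a_i+a_j$. Hence $E(C)=225+24\cdot7=393$.

Each point lies in at most four of these words. It is thus the first entry of at most $(3\cdot9-2)+6\cdot4=49$ zero-sum quadruples of $C$. In the $g$-fold lift, deleting a point destroys at most $4\cdot49g^2$ quadruples, and $9g-n$ points are deleted.

(c) Here $D$ is the whole lift, so it suffices to show that $E(C)\ge2273$. Let $H$ be a hyperplane with $C\cap H=\{a\}$, and put $B=C\setminus H$. We have $r(0)=17$, and $r=2$ at the 16 points of $a+B$. The 240 ordered pairs of distinct points of $B$ have their sums among the 30 points of $H\setminus\{0,a\}$. By the Cauchy–Schwarz inequality,

$$E(C)\ge17^2+16\cdot2^2+240^2/30=2273.\qquad\square$$

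**5. Minimum aberration designs.** We can now prove Theorem 3 of [8].

THEOREM 2. *Let $N=32\cdot2^t$ with $t\ge0$, and let $17N/64\le n\le5N/16$. Every regular minimum aberration design with $N$ runs and $n$ factors is a projection of the maximal design $X$ with $5N/16$ factors.*

PROOF. Let $D$ have minimum aberration. Since $X$ contains caps with $n$ points, $D$ is a cap, and $E(D)$ is at most the value in Lemma 3. Extend $D$ to a maximal cap. Because $17/64>33/128$, this is a lift of a cap $C$ in Theorem 1. Type (b) is the desired conclusion, so we exclude the other three.

Suppose that $N=64q\ge64$, and write $n=(17+y)q$ with $0\le y\le3$. Lemma 4 gives the following bounds.

| Type of $C$ | Possible values of $y$ | Lower bound for $E(D)/q^3$ |
|---|---|---|
| (a) | $0\le y\le3$ | $(17+y)^4/32\ge2610+614y$ |
| (c) | $0\le y\le1$ | $2360+784y$ |
| (d) | $y=0$ | $2273$ |

Each bound exceeds $2249+637y$ on its range, contrary to Lemma 3.

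Suppose that $N=32$, so that $n$ is 9 or 10 and type (d) cannot occur. Type (a) gives $E(D)>410$ for $n=9$ and $E(D)\ge625$ for $n=10$. Type (c) forces $n=9$ and gives $E(D)\ge393$. These again contradict Lemma 3. □

The proof uses only that $D$ minimizes $A_4$ among designs of resolution at least IV. The margin can be a single word: for $N=64$ and $n=17$, the projection in Lemma 3 has $A_4=59$, while Lemma 4(c) gives $A_4\ge60$.

**6. Complementary projection designs.** For completeness, we derive Theorems 2 and 4 of [8]. The strategy, including the exchange step, is that of Xu and Cheng. Inclusion–exclusion takes the place of their moment identities.

Let $h=N/16$. For a projection $D$ of $X$, put $\overline D=X\setminus D$ and $u=|\overline D|$. Let $f_i$ be the number of points of $\overline D$ in the $i$th class.

THEOREM 3. *Let $25N/128\le n\le5N/16$, and let $D$ be an $n$-factor projection of $X$ such that*

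(i) *$\overline D$ sequentially minimizes $A_4,-A_5,A_6,-A_7,\ldots$ among the $u$-point subsets of $X$;*

(ii) *no two of $f_1,\ldots,f_5$ differ by more than one.*

*Then $D$ has minimum aberration among the $n$-factor projections of $X$. If $N\ge32$ and $n\ge17N/64$, it has minimum aberration among all regular designs with $N$ runs and $n$ factors.*

PROOF. Let $R_j(S)$ count the ordered $j$-tuples from $S$ with sum zero. Sort these tuples by the set of points occurring an odd number of times. This shows that $R_j(S)-j!A_j(S)$ is determined by $j$, $|S|$ and $A_1(S),\ldots,A_{j-1}(S)$. Hence, for two sets of equal size, the sequences $(R_j)$ and $(A_j)$ first differ at the same index and in the same direction.

Let $Q_{ij}$ count the zero-sum $j$-tuples from $X$ whose first $i$ entries lie in $\overline D$. Inclusion–exclusion gives

$$R_j(D)=(-1)^jR_j(\overline D)+\Delta_j,\qquad \Delta_j=\sum_{i<j}(-1)^i\binom ji Q_{ij}.\tag{3}$$

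For $i<j$, we may count by choosing the first $j-1$ entries so that their sum lies in $X$. This condition depends only on their classes. Every permutation of $P$ extends to an automorphism of $V$, so $\Delta_j$ is a symmetric function of $f_1,\ldots,f_5$.

Three points of $X$ have their sum in $X$ exactly when two of them share a class. With $p_m=\sum_i f_i^m$, this gives

$$\Delta_4=65h^3-4\cdot13h^2u+6h(2u^2+3p_2)-4(3up_2-2p_3).$$

Suppose that $f_1$ is the largest frequency, $f_5$ is the smallest, and $f_1-f_5\ge2$. Moving one unit from $f_1$ to $f_5$ lowers $\Delta_4$ by

$$12(f_1-f_5-1)(3h-2u+2f_1+2f_5).$$

This is positive, since $f_1>u/5$ and $u\le15h/8$. So $\Delta_4$ is smallest exactly when (ii) holds.

Now let $D'$ be another $n$-factor projection. If $D'$ violates (ii), then (i) and (3) give $R_4(D')>R_4(D)$. If it satisfies (ii), its frequencies are a permutation of those of $D$, and therefore

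$$R_j(D')-R_j(D)=(-1)^j\bigl[R_j(\overline{D'})-R_j(\overline D)\bigr]\quad\text{for all }j.$$

By (i), the first nonzero difference, if there is one, is positive. This proves the first assertion. The second follows from Theorem 2. □

## REFERENCES

[1] BLOCK, R. M. and MEE, R. W. (2003). Second order saturated resolution IV designs. *J. Statist. Theory Appl.* **2** 96–112.

[2] BRUEN, A. A., HADDAD, L. and WEHLAU, D. L. (1998). Binary codes and caps. *J. Combin. Des.* **6** 275–284.

[3] CAMPBELL, R., GEELEN, J. and NELSON, P. (2015). On the structure of dense triangle-free binary matroids. arXiv:1504.00040.

[4] CHEN, H. and CHENG, C.-S. (2006). Doubling and projection: A method of constructing two-level designs of resolution IV. *Ann. Statist.* **34** 546–558.

[5] DAVYDOV, A. A. and TOMBAK, L. M. (1989). Quasi-perfect linear binary codes with distance 4 and complete caps in projective geometry. *Problemy Peredachi Informatsii* **25**(4) 11–23.

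[6] FRIES, A. and HUNTER, W. G. (1980). Minimum aberration $2^{k-p}$ designs. *Technometrics* **22** 601–608.

[7] GEELEN, J. (2014). A geometric version of the Andrásfai–Erdős–Sós theorem. arXiv:1401.5769.

[8] XU, H. and CHENG, C.-S. (2008). A complementary design theory for doubling. *Ann. Statist.* **36** 445–457.
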